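\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{observation}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\agr}{\mathsf{agr}}
\newcommand{\Size}{\mathsf{Size}}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\acc}{\mathsf{ACC^0}}
\newcommand{\tc}{\mathsf{TC^0}}
\newcommand{\shp}{\mathsf{\#P}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\SW}{\Sigma{\wedge}\Sigma\Pi}
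\newcommand{\SC}{\Sigma\mathcal{C}_r\Sigma\Pi}

\title{Functional lower bounds for sums of powers and depth-$4$ circuits\\ by differentiating constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A functional lower bound applies to every circuit that has the same values as a given polynomial on $\cube$. Forbes, Kumar and Saptharishi proved such bounds for homogeneous depth-$4$ circuits of constant individual degree. They left two problems open: to handle sums of powers of low degree polynomials, a model that contains $\acc$, and to obtain bounds in the average case. We do both in characteristic zero, for polynomials with generic coefficients.
\begin{itemize}
\itemsep 0pt
\item For a multilinear polynomial in $\VP$ with integer coefficients, a sum of powers of sparse polynomials needs size $\exp(\Omega(n^{1/3}))$ even to be correct on an $\exp(-\Omega(n^{1/3}))$ fraction of the cube. The formal degree, individual degree and bottom fan-in are unrestricted.
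\item Exponential bounds also hold for depth-$4$ circuits of any fixed polynomial formal degree, and for depth-$3$ circuits of bottom fan-in $n^{1-\epsilon}$ and arbitrary degree.
\item For almost every choice of weights $a_{ij}$, sums of powers need exponential size to compute the permanent of the matrices with entries $X_{ij}\in\{0,a_{ij}\}$.
\end{itemize}
The coefficients and weights are either algebraically independent numbers or integers of exponential length. For this reason no boolean separation follows. Shortening the integers in the first result to $2^{n^{o(1)}}$ bits would prove $\tc\not\subseteq\acc$.

The proofs use a new complexity measure, the \emph{shifted derivation dimension}, in which the constants of a circuit are differentiated in place of its variables.
\end{abstract}

\section{Introduction}

Most lower bounds for arithmetic circuits use the fact that the circuit outputs one particular formal polynomial. A circuit that only has to produce the right values on a finite set has much more freedom. It may output a polynomial of far higher degree, whose partial derivatives are unrelated to those of the target. This paper is about lower bounds that survive this freedom.

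\begin{definition}[Functional computation and agreement]
A circuit $C$ \emph{functionally computes} $P$ over a set $G$ if $C(x)=P(x)$ for all $x\in G$. The default set is $G=\cube$. The \emph{agreement} of $C$ and $P$ is
\[
\agr(C,P)=\Pr_{x\in\cube}\,[\,C(x)=P(x)\,].
\]
\end{definition}

Our main model is the class $\SW$ of \emph{sums of powers}. These are expressions $\sum_i c_iQ_i^{e_i}$ in which each $Q_i$ is written as a sum of monomials.

\subsection{Motivation}

\paragraph{Sums of powers and $\acc$:}
Using the theorem of Yao and of Beigel and Tarui \cite{Yao90,BT94}, Forbes, Kumar and Saptharishi \cite{FKS16} observed that every function in $\acc$ is functionally computed by a $\SW$ circuit of quasipolynomial size. A strong enough functional lower bound for the permanent would therefore give $\shp\not\subseteq\acc$. Explicit superpolynomial lower bounds against non-uniform $\acc$ are known only in classes such as $\mathsf{NEXP}$ and $\mathsf{NQP}$ \cite{Wil14,MW20}. The main open problem of \cite{FKS16} is to extend its lower bound, which is for a polynomial in $\mathsf{VNP}$, to sums of powers of low degree polynomials.

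\paragraph{The individual degree restriction:}
Syntactic lower bounds are known for sums of powers \cite{Kay12} and for all circuits of constant depth \cite{LST21}. Their functional counterparts in characteristic zero restrict the degree of the output in each variable. The depth-$4$ bound of \cite{FKS16} allows individual degree $O(1)$. Chillara \cite{Chi21} treats sums of powers whose individual degree is below the degree of the target. The constant-depth bounds of \cite{GHT22} and \cite{HLT24} allow individual degree $1$ and $O(\log\log n)$ respectively. The circuits that come from $\acc$ have quasipolynomial individual degree and are outside all these classes.

\paragraph{Average case bounds:}
The second problem in \cite{FKS16} asks for bounds against circuits that are correct on most of the cube. The authors note that their measure then meets an obstacle resembling matrix rigidity.

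\paragraph{Proof complexity:}
A functional lower bound for $1/L(x)$ is a lower bound for refuting the equation $L=0$ in linear subsystems of the Ideal Proof System \cite{GP18,FSTW21}. Any restriction on individual degree is inherited by the proof system.

\subsection{Differentiating variables vs differentiating constants}

Two polynomials that agree on the cube can have very different partial derivatives. There is another kind of derivative that does respect agreement. A \emph{derivation} of $\C$ is an additive map $\partial:\C\to\C$ with $\partial(yz)=y\,\partial z+z\,\partial y$. It vanishes on $\Q$, and in particular on the coordinates of a boolean point. If $Q^{\partial}$ is the polynomial obtained by applying $\partial$ to the coefficients of $Q$, then
\[
\partial\big(Q(x)\big)=Q^\partial(x)\qquad\text{and}\qquad \partial\big(Q(x)^e\big)=e\,Q(x)^{e-1}\,Q^{\partial}(x)\qquad\text{for } x\in\cube .
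\]
The left-hand sides depend only on the value at the single point $x$. The right-hand sides have the form that makes the method of shifted partial derivatives work, because $Q^\partial$ has degree at most that of $Q$. This is true whatever the constants of the circuit are, and however large $e$ is.

We also need a target with many independent derivatives of this kind. Split the variables into $k$ blocks $B_1,\dots,B_k$ of equal size and take
\begin{equation}\label{eq:basic}
P(x)=\prod_{j=1}^k\Big(a_j+a_j'\prod_{i\in B_j}(1-2x_i)\Big).
\end{equation}
If the $2k$ coefficients are algebraically independent, there is a derivation for each of them. Differentiating $P$ then yields all $2^k$ products of the block parities. We show that the low degree multiples of these products span almost all functions on the cube, and that no small sum of powers has this property.

\subsection{Our results}

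Call a family of polynomials \emph{easy} if its members are multilinear, have integer coefficients, and are computed by formulas of polynomial size and constant depth. As in Valiant's definition of $\VP$, a constant costs one gate. Easy families are therefore in $\VP$. Theorems \ref{thm:powers}, \ref{thm:d4} and \ref{thm:d3} hold for circuits over every field of characteristic zero.

\begin{theorem}[Sums of powers]\label{thm:powers}
There is an easy family $\{P_n\}$, of the form \eqref{eq:basic}, such that every $\SW$ circuit $C$ satisfies
\[
\agr(C,P_n)\;\le\;\Size(C)\cdot\exp\big(-\Omega(n^{1/3})\big).
\]
\end{theorem}

For depth-$4$ circuits we remove the individual degree restriction of \cite{FKS16}. We also allow the formal degree to be any fixed polynomial in $n$, so it may be much larger than the degree of the target.

\begin{theorem}[Depth $4$]\label{thm:d4}
For every constant $c\ge1$ there is an easy family $\{P_n\}$ such that every $\Sigma\Pi\Sigma\Pi$ circuit $C$ of formal degree at most $n^c$ satisfies
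\[
\agr(C,P_n)\;\le\;\Size(C)\cdot\exp\big(-\Omega(n^{1/3})\big).
\]
The bound still holds if each product gate below the top sum is replaced by a circuit of arbitrary depth and degree, whose inputs are variables and at most $n^c$ constants or $\Sigma\Pi$ circuits.
\end{theorem}

\begin{theorem}[Depth $3$]\label{thm:d3}
Let $c\ge 1$ and $0<\epsilon<1$ be constants. For each of the following statements there is an easy family $\{P_n\}$ that satisfies it.
\begin{enumerate}
\itemsep 0pt
\item[(a)] Every $\Sigma\Pi\Sigma$ circuit $C$ of formal degree at most $n^c$ and top fan-in $s$ has $\agr(C,P_n)\le s\cdot 2^{-(1-\epsilon)n}$.
\item[(b)] Every $\Sigma\Pi\Sigma$ circuit $C$ of bottom fan-in at most $n^{1-\epsilon}$, of any formal degree, has $\agr(C,P_n)\le \Size(C)\cdot\exp(-n^{\Omega(\epsilon)})$.
\end{enumerate}
\end{theorem}

Part (a) is close to optimal, since top fan-in $2^n$ suffices for every function.

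We first prove these theorems with algebraically independent coefficients. An explicit choice is $e^{\sqrt2},e^{\sqrt3},e^{\sqrt5},\dots$, by the Lindemann--Weierstrass theorem. We then show that random integers of sufficient length work too. The length needed in Theorem~\ref{thm:powers} is $2^{O(n^{1/3})}$ bits.

The genericity can be moved from the polynomial to the domain. This gives lower bounds for the permanent itself.

\begin{theorem}[The permanent]\label{thm:perm}
Let $N$ be large enough, and consider $\SW$ circuits over $\C$.
\begin{enumerate}
\itemsep 0pt
\item[(a)] Let $\theta_{ij}$, for $i,j\in[N]$, be algebraically independent. A circuit that functionally computes $\Perm_N$ or $\Det_N$ over $\prod_{i,j}\{0,\theta_{ij}\}$ has size $\exp(\Omega(N^{1/3}))$. The same is true for almost all choices of integers $\theta_{ij}$ of a suitable length $2^{O(N^{1/3})}$.
\item[(b)] Let $D=\{0,1,\theta_1,\dots,\theta_m\}$, where the $\theta_j$ are algebraically independent and $1\le m\le N^{1/7}$. A circuit that functionally computes $\Perm_N$ over $D^{N\times N}$ has size at least $N^{m/250-1}$.
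\end{enumerate}
\end{theorem}

Corollary~\ref{cor:ips} gives an exponential lower bound for linear IPS refutations of depth $4$, again with no restriction on individual degree.

\paragraph{What is not proved:}
We do not separate $\shp$ from $\acc$, which was the goal behind the question in \cite{FKS16}. That would follow from Theorem~\ref{thm:perm}(a) with all weights equal to $1$, and our method says nothing about that choice. Section~\ref{sec:acc} shows that two of our bounds cannot be improved much without a boolean breakthrough. Coefficients of $2^{n^{o(1)}}$ bits in \eqref{eq:basic} would give $\tc\not\subseteq\acc$. A bound of $N^{2m}$ in Theorem~\ref{thm:perm}(b), for $m=\lfloor N^{1/7}\rfloor$, would give $\shp\not\subseteq\acc$.

\paragraph{Comparison to earlier work:}
The closest result is due to Chillara \cite{Chi21}. For $\omega(\log^2 n)\le d\le n^{0.01}$, he shows that $\SW$ circuits of individual degree at most $d/(1201k^2)$ need size $n^{\Omega(k)}$ to functionally compute the iterated product of $d$ matrices of order $n$. His target has $0/1$ coefficients, as does the target in \cite{FKS16}, so our theorems do not subsume either result. To our knowledge, Theorem~\ref{thm:powers} is the first exponential functional lower bound, for a polynomial in $\mathsf{VNP}$, against a class that contains $\acc$ at quasipolynomial size. Theorem~\ref{thm:d3}(b) is a functional analogue of the syntactic bounds in \cite{KS16a,KS16b}.

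Generic coefficients have a long history in lower bounds \cite{Str74,SS97}. Counting transcendence degree gives a bound only as large as the number of generic parameters. Here the bound is exponential in that number.

\paragraph{Origins of the ideas:}
Lemma~\ref{lem:model} follows Kayal's estimate for the shifted partial derivatives of a power \cite{Kay12,GKKS14}. Lemma~\ref{lem:span} applies Smolensky's degree-halving argument \cite{Smo87} in each block. We recall blockwise dimension arguments with exponentially small loss from recent work on correlation bounds for the XOR of majorities \cite{CHLLTV26}. We claim no novelty for that device and use no result from that work. Treating the constants of a decomposition as algebraic functions of parameters is the basis of the numeric-to-symbolic transfer of \cite{GMOW19}. What we believe to be new is the use of derivations of the constants to define a measure that depends only on values on the cube.

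\subsection{Organization of the paper}
Section~\ref{sec:notation} fixes notation and Section~\ref{sec:acc} relates the results to $\acc$. The measure is introduced in Section~\ref{sec:measure}. Section~\ref{sec:hard} describes the hard polynomials and proves the inequality from which our bounds follow. Sections \ref{sec:d3}, \ref{sec:d4} and \ref{sec:perm} treat depth $3$, depth $4$ and the permanent. Appendix~\ref{sec:int} replaces algebraically independent numbers by integers.

\section{Notation}\label{sec:notation}

\begin{itemize}
\item Circuits have sum, product and powering gates, and their leaves are variables or constants. The \emph{size} is the number of gates and wires plus the total bit length of the exponents. Each monomial of a $\Sigma\Pi$ circuit carries its own coefficient.

\item A $\SC$ circuit is a sum of circuits of arbitrary depth and degree, called its \emph{summands}. The inputs of a summand are variables and at most $r$ further objects, each a constant or a $\Sigma\Pi$ circuit. A $\SW$ circuit has this form with $r=2$. After merging constant factors, a $\Sigma\Pi\Sigma\Pi$ circuit of formal degree $d$ has this form with $r=d+1$.

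\item For $I\subseteq[n]$ let $\chi_I(x)=\prod_{i\in I}(1-2x_i)$. These $2^n$ functions are a basis for the complex functions on $\cube$.

\item For real $d\ge0$ let $V_d=\Span\{\chi_I:|I|\le d\}$. This is the space of functions on the cube given by polynomials of degree at most $d$. It contains every function of at most $d$ variables, and $V_dV_{d'}\subseteq V_{d+d'}$. All spans and dimensions are over $\C$.

\item We write $a=(a_1,\dots,a_m)$ for formal parameters. We write $\theta=(\theta_1,\dots,\theta_m)$ for complex numbers that are algebraically independent over $\Q$. If $F:\cube\to\Q(a)$, then $F_\theta:\cube\to\C$ is the function obtained by substituting $\theta$ for $a$.

\item Our families are indexed by an integer $k$, assumed to be large, and have $n=\poly(k)$ variables.
\end{itemize}

\section{Sums of powers, large constants and $\acc$}\label{sec:acc}

This section explains the role of the large constants. It is not used in the proofs of the lower bounds. All boolean classes are non-uniform, and $\shp\subseteq\acc$ means that the bits of every $\shp$ function can be computed in $\acc$.

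\begin{lemma}[\cite{Yao90,BT94}; {\cite[Lemma 3.2]{FKS16}}]\label{lem:bt}
In characteristic zero, a boolean function of $M$ variables in $\acc$ is functionally computed by a $\SW$ circuit of size $2^{(\log M)^{O(1)}}$ and bottom fan-in $(\log M)^{O(1)}$.
\end{lemma}

\begin{proposition}\label{prop:short}
Suppose that $\tc\subseteq\acc$. If the coefficients in \eqref{eq:basic} are integers of at most $L$ bits, then $P$ is functionally computed by a $\SW$ circuit of size $2^{(\log nL)^{O(1)}}$.
\end{proposition}
\begin{proof}
The value $P(x)$ is a product of $k$ integers $a_j\pm a_j'$, with the signs given by parities of $x$. Parity and iterated multiplication are in $\tc$ \cite{HAB02}. Hence the $i$th bit of $P(x)$ in two's complement is a $\tc$ function of $x$, $i$ and the bits of the coefficients. Apply Lemma~\ref{lem:bt} to this function and fix the inputs other than $x$. The value $P(x)$ is a fixed linear combination of $O(kL)$ such bits.
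\end{proof}

If $L=2^{n^{o(1)}}$, this size is $2^{n^{o(1)}}$. So Theorem~\ref{thm:powers} with coefficients of that length would imply $\tc\not\subseteq\acc$.

\begin{proposition}\label{prop:tight}
Suppose that $\shp\subseteq\acc$, and let $D=\{0,1,\theta_1,\dots,\theta_m\}$ with $m\le N$. Then $\Perm_N$ is functionally computed over $D^{N\times N}$ by a $\SW$ circuit of size $(N+1)^m\cdot 2^{(\log N)^{O(1)}}$.
\end{proposition}
\begin{proof}
For $X\in D^{N\times N}$ we have $\Perm(X)=\sum_\alpha\nu_\alpha(X)\,\theta^\alpha$, where $\alpha$ ranges over $\{0,\dots,N\}^m$. Here $\nu_\alpha(X)$ counts the permutations that meet no zero entry and meet exactly $\alpha_j$ entries equal to $\theta_j$, for each $j$. This is a $\shp$ function of $\alpha$ and of the indicators $[X_{ij}=d]$ for $d\in D$. It has $O(N\log N)$ bits.

Apply Lemma~\ref{lem:bt} to each bit and fix $\alpha$. A bottom monomial in the indicators depends on $t=(\log N)^{O(1)}$ entries of $X$. By interpolation over $D$, it equals a polynomial in these entries with at most $(m+2)^t$ monomials. Now sum over the bits and over $\alpha$.
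\end{proof}

For $m=\lfloor N^{1/7}\rfloor$ this size is $N^{(1+o(1))m}$. Thus in this range Theorem~\ref{thm:perm}(b) is optimal up to the constant in the exponent, unless $\shp\not\subseteq\acc$.

\section{The complexity measure}\label{sec:measure}

Fix $\theta$ and extend it to a transcendence basis $\mathcal B$ of $\C$ over $\Q$. The partial derivative with respect to $\theta_i$ is a derivation of the rational function field $\Q(\mathcal B)$. In characteristic zero a derivation extends to every algebraic extension \cite[Ch.~VIII, \S5]{Lang}. We thus obtain derivations $\partial_1,\dots,\partial_m$ of $\C$ such that
\begin{equation}\label{eq:der}
\partial_i\big(R(\theta)\big)=\frac{\partial R}{\partial a_i}(\theta)\qquad\text{for all }R\in\Q(a).
\end{equation}
For $\alpha\in\N^m$ put $\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_m^{\alpha_m}$ and $|\alpha|=\sum_i\alpha_i$. These maps act on a function $f:\cube\to\C$ through its values: $(\partial^\alpha f)(x)=\partial^\alpha(f(x))$.

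\begin{definition}[Shifted derivation dimension]
For $f:\cube\to\C$ and $A\subseteq\cube$, let
\[
\Gamma^A_{k,\ell}(f)=\dim\Span\big\{(\chi_I\cdot\partial^\alpha f)|_A\;:\;|\alpha|\le k,\ |I|\le\ell\big\}.
\]
\end{definition}

\begin{observation}\label{obs:basic}
If $f$ and $g$ agree on $A$, then $\Gamma^A_{k,\ell}(f)=\Gamma^A_{k,\ell}(g)$. For all $f$ and $g$ we have $\Gamma^A_{k,\ell}(f+g)\le\Gamma^A_{k,\ell}(f)+\Gamma^A_{k,\ell}(g)$.
\end{observation}
\begin{proof}
The map $\partial^\alpha$ acts on each value separately, and it is additive.
\end{proof}

The first property holds for an arbitrary set $A$. This is why errors outside $A$ cause no difficulty, and why all our bounds on the cube extend to the average case at little cost.

\subsection{Functions of small measure}

The following notion covers the summands of all the models that we consider.

\begin{definition}\label{def:term}
A \emph{$(t,r)$-term} is a function on $\cube$ of the form
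\[
T(x)=J(x)\cdot H_x\big(Q_1(x),\dots,Q_r(x)\big),
\]
where
\begin{itemize}
\itemsep 0pt
\item $J$ is a product of any number of complex functions, each depending on at most $t$ variables;
\item $Q_1,\dots,Q_r\in V_t$;
\item for each $x\in\cube$, $H_x$ is an arbitrary polynomial in $\Q[y_1,\dots,y_r]$.
\end{itemize}
\end{definition}

For example, if all $Q_i$ have degree at most $t$, then $c\,Q_1^{e_1}\cdots Q_r^{e_r}$ is a $(t,r)$-term for every $c\in\C$ and all exponents. Every rational-valued function is a $(0,0)$-term, so the measure cannot detect boolean hardness.

\begin{lemma}\label{lem:model}
If $T$ is a $(t,r)$-term, then for all $A$, $k$ and $\ell$,
\[
\Gamma^A_{k,\ell}(T)\le\binom{r+k}{k}\cdot\dim V_{\ell+kt}.
\]
\end{lemma}
\begin{proof}
Let $\partial$ be any of $\partial_1,\dots,\partial_m$. The functions $\chi_I$ are rational-valued, so $\partial(\sum_I c_I\chi_I)=\sum_I(\partial c_I)\chi_I$. Hence $\partial$ maps each $V_d$ into itself.

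Write $J=\prod_j g_j$. Define $\lambda_j(x)=\partial g_j(x)/g_j(x)$ if $g_j(x)\ne0$, and $\lambda_j(x)=0$ otherwise. Since $\partial0=0$, the identity $\partial g_j=\lambda_jg_j$ holds at every point of the cube. Each $\lambda_j$ depends on at most $t$ variables. By the product rule,
\[
\partial J=\Lambda J,\qquad\text{where }\Lambda=\sum_j\lambda_j\in V_t.
\]

For $\beta\in\N^r$ let $H_x^{(\beta)}$ be the partial derivative of $H_x$ with respect to $y^\beta$, and put
\[
G_\beta(x)=J(x)\cdot H^{(\beta)}_x\big(Q_1(x),\dots,Q_r(x)\big).
\]
The coefficients of $H_x^{(\beta)}$ are rational, so $\partial$ kills them. With $e_i$ the $i$th unit vector, the chain rule gives
\[
\partial G_\beta=\Lambda\,G_\beta+\sum_{i=1}^r(\partial Q_i)\,G_{\beta+e_i}.
\]
Here $\Lambda$ and all $\partial Q_i$ lie in $V_t$.

Let $M_j=\sum_{|\beta|\le j}G_\beta\cdot V_{jt}$. For $|\beta|\le j$ and $v\in V_{jt}$ we get
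$\partial(G_\beta v)=(\partial G_\beta)v+G_\beta\,\partial v\in M_{j+1}$.
So $\partial M_j\subseteq M_{j+1}$. Since $T=G_0\in M_0$, it follows that $\partial^\alpha T\in M_k$ whenever $|\alpha|\le k$. All the shifts $\chi_I\,\partial^\alpha T$ with $|I|\le\ell$ therefore lie in $\sum_{|\beta|\le k}G_\beta\cdot V_{\ell+kt}$. There are $\binom{r+k}{k}$ choices of $\beta$, and restriction to $A$ does not increase dimension.
\end{proof}

\section{Hard polynomial families}\label{sec:hard}

Let $n=ub$, and partition $[n]$ into $u$ blocks $B_1,\dots,B_u$ of size $b$. For $K\subseteq[u]$ put
\[
Y_K=\prod_{j\in K}\chi_{B_j}.
\]
The functions $Y_K$ span all functions of the $u$ block parities. We isolate the one property of the target that the proof uses.

\begin{definition}
A function $F:\cube\to\Q(a)$ is \emph{$k$-rich} for these blocks if there are a point $a^0\in\C^m$, at which every $F(x)$ is defined, and a nowhere zero function $h$ on the cube, such that
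\[
h\,Y_K\in\Span\Big\{x\mapsto\frac{\partial^{|\alpha|}F(x)}{\partial a^\alpha}(a^0)\;:\;|\alpha|\le k\Big\}\qquad\text{for every }K\subseteq[u].
\]
\end{definition}

\begin{definition}[The hard polynomials]\label{def:hard}
Let $u=kw$, and partition $[u]$ into $k$ groups $U_1,\dots,U_k$ of size $w$. Take one parameter $a_{j,K}$ for each $j\in[k]$ and $K\subseteq U_j$. Define
\[
P^{k,w,b}=\prod_{j=1}^k\ \sum_{K\subseteq U_j}a_{j,K}\,Y_K
\qquad\text{and}\qquad
L^{k,w,b}=\sum_{j=1}^k\ \sum_{K\subseteq U_j}a_{j,K}\,Y_K .
\]
\end{definition}

Both polynomials are multilinear in $n=kwb$ variables and have $m=k2^w$ parameters. They have constant-depth formulas of size $O(2^wn)$, which is polynomial when $w=O(\log k)$. The case $w=1$ of $P^{k,w,b}$ is \eqref{eq:basic}.

\begin{lemma}\label{lem:rich}
The functions $P^{k,w,b}$ and $1/L^{k,w,b}$ are $k$-rich.
\end{lemma}
\begin{proof}
Given $K\subseteq[u]$, differentiate once with respect to $a_{j,K\cap U_j}$ for each $j\in[k]$. This turns $P$ into $Y_K$, and it turns $1/L$ into $(-1)^kk!\,L^{-k-1}Y_K$. Take $a^0=\theta$. For each $x$, the value $L(x)$ is a nonzero rational linear form in $a$, so it does not vanish at $\theta$.
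\end{proof}

The next lemma says that the block parities allow almost every monomial to be rewritten with degree well below $n/2$.

\begin{lemma}\label{lem:span}
Let $g=u\sqrt b/12$ and $\ell=n/2-2g$. Then
\begin{enumerate}
\itemsep 0pt
\item[(i)] the space $\sum_{K\subseteq[u]}Y_K\cdot V_\ell$ has dimension at least $(1-e^{-u/72})\,2^n$;
\item[(ii)] the space $V_{\ell+g}$ has dimension at most $e^{-u/72}\,2^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $2g^2/n=u/72$. Let $I$ be a uniformly random subset of $[n]$. Hoeffding's inequality gives $\Pr[|I|\le n/2-g]\le e^{-u/72}$, which is (ii).

For (i), put
\[
\rho(I)=\sum_{j=1}^u\min\big(|I\cap B_j|,\,|B_j\setminus I|\big).
\]
Let $K$ be the set of blocks in which $I$ has more than $b/2$ elements. Let $I'$ be obtained by complementing $I$ inside these blocks. Then $\chi_I=Y_K\,\chi_{I'}$ on the cube, and $|I'|=\rho(I)$. So the space in (i) contains every $\chi_I$ with $\rho(I)\le\ell$.

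The $j$th summand of $\rho(I)$ is distributed as $(b-|Z|)/2$, where $Z$ is a sum of $b$ independent uniform signs. We have $\mathbb E Z^2=b$ and $\mathbb E Z^4\le3b^2$. By H\"older's inequality,
\[
\mathbb E|Z|\ge(\mathbb EZ^2)^{3/2}/(\mathbb EZ^4)^{1/2}\ge\sqrt b/2 .
\]
Hence $\mathbb E\rho(I)\le n/2-u\sqrt b/4=\ell-g$. Adding or removing one element changes $\rho(I)$ by at most $1$. The bounded differences inequality \cite{McD89} now gives $\Pr[\rho(I)>\ell]\le e^{-2g^2/n}=e^{-u/72}$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $F$ be $k$-rich. For every $\ell\ge 0$ and $A\subseteq\cube$,
\[
\Gamma^A_{k,\ell}(F_\theta)\ \ge\ |A|-\Big(2^n-\dim\sum_{K\subseteq[u]}Y_K\cdot V_\ell\Big).
\]
\end{lemma}
\begin{proof}
Consider the matrix over $\Q(a)$ whose rows are indexed by pairs $(\alpha,I)$ with $|\alpha|\le k$ and $|I|\le\ell$, whose columns are indexed by $x\in A$, and whose entries are
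\[
\chi_I(x)\cdot\frac{\partial^{|\alpha|}F(x)}{\partial a^\alpha}.
\]
By \eqref{eq:der}, its rank at $a=\theta$ is $\Gamma^A_{k,\ell}(F_\theta)$. A minor that is nonzero at $a^0$ is a nonzero element of $\Q(a)$, and so is nonzero at $\theta$. It therefore suffices to bound the rank at $a^0$.

At $a^0$ the row space contains the restriction to $A$ of $h\cdot\sum_KY_KV_\ell$. Multiplication by $h$ preserves dimension. Finally, a space of functions on the cube of codimension $q$ restricts to a space of dimension at least $|A|-q$ on $A$.
\end{proof}

Comparing the two bounds on the measure gives our main inequality.

\begin{theorem}\label{thm:master}
Let $F$ be $k$-rich for $u$ blocks of size $b$, and suppose that $12kt\le u\sqrt b$. If $C$ is a sum of $s$ functions, each a $(t,r)$-term, then
\[
\agr(C,F_\theta)\ \le\ \Big(1+s\binom{r+k}{k}\Big)\,e^{-u/72}.
\]
\end{theorem}
\begin{proof}
Let $A$ be the set on which $C$ and $F_\theta$ agree. Take $g$ and $\ell$ from Lemma~\ref{lem:span}, so that $kt\le g$. Lemmas \ref{lem:lower} and \ref{lem:span}(i) give the first inequality below. Observation~\ref{obs:basic} and Lemmas \ref{lem:model} and \ref{lem:span}(ii) give the rest.
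\[
|A|-e^{-u/72}2^n\ \le\ \Gamma^A_{k,\ell}(F_\theta)\ =\ \Gamma^A_{k,\ell}(C)\ \le\ s\binom{r+k}{k}\,e^{-u/72}2^n .\qedhere
\]
\end{proof}

For instance, take $w=1$ and $b=144t^2$, so that $u=k=n/(144t^2)$. A sum of powers of polynomials of degree at most $t$ that functionally computes $P^{k,1,b}_\theta$ then has top fan-in $\exp(\Omega(n/t^2))$. This holds however large the exponents are and however many monomials the polynomials have.

\section{Functional lower bounds for depth-$3$ circuits}\label{sec:d3}

We prove Theorem~\ref{thm:d3} over $\C$, with $\theta$ as the coefficients. Appendix~\ref{sec:int} supplies the integer coefficients.

\subsection*{Polynomial formal degree}

\begin{proof}[Proof of Theorem~\ref{thm:d3}(a)]
Take $b=1$ and $w=\lceil 2(c+2)\epsilon^{-1}\log_2k\rceil$, and let $P=P^{k,w,1}_\theta$. Then $n=kw\le k^2$ for large $k$. Since $b=1$, the functions $Y_K$ are a basis for all functions on the cube. So Lemma~\ref{lem:lower} gives $\Gamma^A_{k,0}(P)=|A|$ for every $A$.

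Each product gate of $C$ is a $(1,r)$-term with $r=\lfloor n^c\rfloor$. If $A$ is the set where $C$ and $P$ agree, then Observation~\ref{obs:basic} and Lemma~\ref{lem:model} give
\[
|A|\le s\binom{r+k}{k}\dim V_k\le s\,(r+1)^k(n+1)^k\le s\,n^{(c+2)k}\le s\,2^{\epsilon wk}=s\,2^{\epsilon n}.\qedhere
\]
\end{proof}

\subsection*{Arbitrary formal degree}

\begin{lemma}\label{lem:junta}
Let $\tau\ge1$ be an integer and let $b=144k^2\tau$. Let $C$ be a sum of products of polynomials, each of which involves at most $\tau$ variables. Suppose there are at most $S$ products and at most $S$ factors in total, where $S\ge 1$. Then $\agr(C,P^{k,1,b}_\theta)\le3S\,e^{-k/72}$.
\end{lemma}
\begin{proof}
Independently in each block, choose a uniformly random set of $144k^2$ \emph{live} variables. Assign uniformly random bits to the other variables.

Any $k+1$ given variables are all live with probability at most $\tau^{-(k+1)}$. So a given factor keeps more than $k$ live variables with probability at most $\binom{\tau}{k+1}\tau^{-(k+1)}\le2^{-k}$. Except with probability $S2^{-k}$, the restricted circuit is therefore a sum of at most $S$ functions that are $(k,0)$-terms.

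The restricted target is $P^{k,1,144k^2}$ on the live variables, with the signs of some parameters changed. It is still $k$-rich. Theorem~\ref{thm:master} applies with $u=t=k$ and $r=0$, and bounds the agreement on the live variables by $(1+S)e^{-k/72}$. Averaging over the restriction, the overall agreement is at most $S2^{-k}+(1+S)e^{-k/72}\le 3Se^{-k/72}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:d3}(b)]
Put $q=\lceil3/\epsilon\rceil$ and $\tau=k^q$. Then $n=144k^{3+q}$ and $k=n^{\Omega(\epsilon)}$. Since $(3+q)(1-\epsilon)<q$, we have $n^{1-\epsilon}\le\tau$ for large $k$. Now apply Lemma~\ref{lem:junta}.
\end{proof}

\section{Functional lower bounds for depth-$4$ circuits}\label{sec:d4}

We again work with $\theta$ as the coefficients.

\subsection*{Complexity of the model}

No bound on the bottom fan-in is needed, because a monomial in many variables is zero at almost every point.

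\begin{lemma}\label{lem:size}
Let $F$ be $k$-rich for $u$ blocks of size $b\ge144k^2$. Let $C$ be a $\SC$ circuit with at most $S$ summands and at most $S$ bottom monomials, where $S\ge1$. Then
\[
\agr(C,F_\theta)\le3S\binom{r+k}{k}\,e^{-u/72}.
\]
This remains true if the bottom monomials may contain the literals $1-x_i$ as well as $x_i$.
\end{lemma}
\begin{proof}
Delete every bottom monomial that involves more than $u$ distinct variables. Each of them is nonzero on at most a $2^{-u}$ fraction of the cube. So the new circuit differs from $C$ on at most an $S2^{-u}$ fraction.

All $\Sigma\Pi$ subcircuits now compute functions in $V_u$, and constants are in $V_u$ too. Each summand is a polynomial with integer coefficients in the variables and in at most $r$ such functions. Hence it is a $(u,r)$-term. Since $12ku\le u\sqrt b$, Theorem~\ref{thm:master} gives
\[
\agr(C,F_\theta)\le S2^{-u}+\Big(1+S\binom{r+k}{k}\Big)e^{-u/72}\le 3S\binom{r+k}{k}e^{-u/72}.\qedhere
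\]
\end{proof}

\subsection*{Wrapping up the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Take $P=P^{k,1,b}_\theta$ with $b=144k^2$, so that $u=k$ and $n=144k^3$. Lemmas \ref{lem:rich} and \ref{lem:size}, with $r=2$, give
\[
\agr(C,P)\le3(k+1)^2\,e^{-k/72}\cdot\Size(C).\qedhere
\]
\end{proof}

For this polynomial the bound is tight up to the constant in the exponent. Expanding \eqref{eq:basic} gives $2^k$ terms. On the cube, each is a univariate polynomial of degree at most $n$ in a sum of variables.

\begin{proof}[Proof of Theorem~\ref{thm:d4}]
Take $P=P^{k,w,b}_\theta$ with $b=144k^2$ and $w=\lceil720c\ln k\rceil$. Then $2^w=\poly(k)$, and $n=144k^3w\le k^4$ for large $k$. Both models in the theorem are $\SC$ circuits with $r\le n^c+1$. Since $r+1\le k^{5c}$, we have
\[
\binom{r+k}{k}\le(r+1)^k\le e^{kw/144}=e^{u/144}.
\]
Lemma~\ref{lem:size} gives $\agr(C,P)\le3e^{-u/144}\cdot\Size(C)$. Finally, $u=kw\ge(n/144)^{1/3}$.
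\end{proof}

The same parameters give a lower bound in proof complexity.

\begin{corollary}\label{cor:ips}
Fix $c\ge1$, and let $L=L^{k,w,b}_\theta$ with $w$ and $b$ as in the last proof. Then $L$ has a $\Sigma\Pi\Sigma$ formula of polynomial size and formal degree at most $n$, and $L$ has no boolean root. In every refutation
\[
G\cdot L+\sum_{i=1}^nH_i\cdot(x_i^2-x_i)=1,
\]
the polynomial $G$ requires size $\exp(\Omega(n^{1/3}))$, both as a $\SW$ circuit and as a $\Sigma\Pi\Sigma\Pi$ circuit of formal degree at most $n^c$.
\end{corollary}
\begin{proof}
The formula is given in Definition~\ref{def:hard}, and we saw in Lemma~\ref{lem:rich} that $L$ has no boolean root. On the cube $G=1/L$, and $1/L^{k,w,b}$ is $k$-rich. The calculation in the last proof therefore gives $1\le3e^{-u/144}\cdot\Size(G)$.
\end{proof}

\section{Functional lower bounds for the permanent}\label{sec:perm}

We use Valiant's construction \cite{Val79}. Take an edge-weighted directed acyclic graph with one source and one sink, no parallel edges, and no edge from the source to the sink. Identify the source with the sink and put a loop of weight $1$ on every other vertex. Cycle covers of the new graph correspond to source--sink paths of the old one. So the permanent of the weighted adjacency matrix is the sum of the weights of these paths. If the weights of all edges other than the loops are negated, the determinant is minus that sum. We can enlarge the matrix by adding isolated vertices with loops.

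\subsection*{Two values for each entry}

\begin{proof}[Proof of Theorem~\ref{thm:perm}(a)]
Let $b=144k^2$ and $n=kb$, with $k$ as large as possible subject to $2n\le N$. Take vertices $v_0,\dots,v_n$ and $q_1,\dots,q_n$, with the following edges:
\begin{itemize}
\itemsep 0pt
\item $v_{i-1}\to v_i$ of weight $1$, for $i\in[n]$;
\item $v_{i-1}\to q_i$ of weight $-2x_i$ and $q_i\to v_i$ of weight $1$, for $i\in[n]$;
\item a \emph{shortcut} $v_{(j-1)b}\to v_{jb}$ of weight $z_j$, for $j\in[k]$.
\end{itemize}
With blocks of $b$ consecutive indices, the paths from $v_0$ to $v_n$ have total weight $\prod_j(z_j+\chi_{B_j})$.

Each $x_i$ labels just one edge. So the resulting $N\times N$ matrix is an entrywise product $W\circ X(x)$. The matrix $X(x)$ has the entries $x_1,\dots,x_n$ in $n$ positions and $1$ elsewhere. The matrix $W$ has the entries $z_1,\dots,z_k$ in the shortcut positions and integers elsewhere.

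Let $a$ be an $N\times N$ matrix of parameters, and put $F(x)=\Perm(a\circ X(x))$. Let $a^0$ be $W$ with every $z_j$ set to $0$. Given $K\subseteq[k]$, differentiate $F$ with respect to the entries of $a$ at the shortcuts $j\notin K$, and evaluate at $a^0$. The result is $Y_K$. Hence $F$ is $k$-rich. For the determinant we negate the weights as described above and obtain $\pm Y_K$.

Now suppose a $\SW$ circuit of size $S$ is correct over $\prod_{i,j}\{0,\theta_{ij}\}$. Substitute $\theta\circ X(x)$ for its input. This gives a sum of powers with at most $S$ summands and at most $S$ bottom monomials, and it equals $F_\theta$ on all of $\cube$. Lemma~\ref{lem:size} gives $1\le3S(k+1)^2e^{-k/72}$, where $k=\Theta(N^{1/3})$. The statement about integers is proved in Appendix~\ref{sec:int}.
\end{proof}

\subsection*{One small domain for all entries}

\begin{proof}[Proof of Theorem~\ref{thm:perm}(b)]
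Put
\[
w=\big\lfloor\tfrac14\log_2N\big\rfloor,\qquad u=mw,\qquad k=m2^w,\qquad b=144k^2,\qquad n=ub.
\]
Then $k\le N^{11/28}$ and $n=O(N^{13/14}\log N)$. Index the blocks by pairs $(j,i)$ with $j\in[m]$ and $0\le i<w$. Let $p_{j,i}(x)\in\{0,1\}$ be the parity of block $(j,i)$, and define
\[
e_j(x)=\sum_{i=0}^{w-1}2^i\,p_{j,i}(x),\qquad F(x)=\prod_{j=1}^ma_j^{\,e_j(x)}.
\]
Let $\alpha\in\{0,\dots,2^w-1\}^m$, so that $|\alpha|\le k$. The derivative of $F$ with respect to $a^\alpha$, evaluated at $a^0=0$, is a nonzero multiple of the indicator of the event $(e_1(x),\dots,e_m(x))=\alpha$. These indicators span all functions of the block parities. Hence $F$ is $k$-rich.

Next we express $F_\theta$ as a permanent. For block $(j,i)$, take the width-$2$ branching program that reads the variables of the block and ends at one of two vertices according to their parity. Its edge weights are literals. Join the even end vertex to the start of the next program by an edge of weight $1$. Join the odd end vertex to it by a path of $2^i$ edges, each of weight $\theta_j$. The last program is joined to the sink in the same way. For boolean $x$, exactly one source--sink path has nonzero weight, and that weight is $F_\theta(x)$. The graph has at most $4n+1\le N$ vertices, and for boolean $x$ all entries of its matrix lie in $D$.

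Substitute this matrix into a circuit of size $S$ that is correct over $D^{N\times N}$. Each bottom monomial becomes a constant times a product of literals. By Lemma~\ref{lem:size},
\[
S\ge\frac{e^{mw/72}}{3(k+1)^2}.
\]
For large $N$ we have $3(k+1)^2\le N$ and $w\ge\frac15\log_2N$. The latter gives $e^{w/72}\ge N^{1/250}$, and so $S\ge N^{m/250-1}$.
\end{proof}

\section{Open problems}

\begin{itemize}
\item Can the coefficients in Theorem~\ref{thm:powers} be made shorter? By Proposition~\ref{prop:short}, length $2^{n^{o(1)}}$ would separate $\tc$ from $\acc$.
\item Is there one family in $\VP$ that is functionally hard for all $\Sigma\Pi\Sigma$ circuits of polynomial size? The family in Theorem~\ref{thm:d3}(a) depends on the bound on the formal degree. Lemma~\ref{lem:model} gives nothing once a product has more factors of large support than the target has parameters.
\item Does Theorem~\ref{thm:d4} hold over algebraically closed fields of positive characteristic? There the constants of a circuit can be inseparable over the parameters, and derivations need not extend to them.
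\end{itemize}

\begin{thebibliography}{CHLLTV26}
\small

\bibitem[BCS97]{BCS97} P.~B\"urgisser, M.~Clausen and M.~A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem[BT94]{BT94} R.~Beigel and J.~Tarui. On ACC. \emph{Computational Complexity} 4:350--366, 1994.

\bibitem[Chi21]{Chi21} S.~Chillara. Functional lower bounds for restricted arithmetic circuits of depth four. arXiv:2107.09703, 2021.

\bibitem[CHLLTV26]{CHLLTV26} E.~Chattopadhyay, P.~Hatami, C.~H. Lee, S.~Lovett, A.~Tal and E.~Viola. Exponential correlation bounds for polynomials. Preprint, 2026. Cited from memory, for attribution only.

\bibitem[FKS16]{FKS16} M.~A. Forbes, M.~Kumar and R.~Saptharishi. Functional lower bounds for arithmetic circuits and connections to boolean circuit complexity. \emph{CCC 2016}, LIPIcs 50, 33:1--33:19.

\bibitem[FSTW21]{FSTW21} M.~A. Forbes, A.~Shpilka, I.~Tzameret and A.~Wigderson. Proof complexity lower bounds from algebraic circuit complexity. \emph{Theory of Computing} 17, 2021.

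\bibitem[GHT22]{GHT22} N.~Govindasamy, T.~Hakoniemi and I.~Tzameret. Simple hard instances for low-depth algebraic proofs. \emph{FOCS 2022}, 188--199.

\bibitem[GKKS14]{GKKS14} A.~Gupta, P.~Kamath, N.~Kayal and R.~Saptharishi. Approaching the chasm at depth four. \emph{J.~ACM} 61(6), 2014.

\bibitem[GMOW19]{GMOW19} A.~Garg, V.~Makam, R.~Oliveira and A.~Wigderson. More barriers for rank methods, via a ``numeric to symbolic'' transfer. \emph{FOCS 2019}.

\bibitem[GP18]{GP18} J.~A. Grochow and T.~Pitassi. Circuit complexity, proof complexity, and polynomial identity testing: the Ideal Proof System. \emph{J.~ACM} 65(6), 2018.

\bibitem[HAB02]{HAB02} W.~Hesse, E.~Allender and D.~A.~M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{J.~Comput. Syst. Sci.} 65(4):695--716, 2002.

\bibitem[Hei83]{Hei83} J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.} 24:239--277, 1983.

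\bibitem[HLT24]{HLT24} T.~Hakoniemi, N.~Limaye and I.~Tzameret. Functional lower bounds in algebraic proofs: symmetry, lifting, and barriers. \emph{STOC 2024}. Full version: arXiv:2412.20114.

\bibitem[Kay12]{Kay12} N.~Kayal. An exponential lower bound for the sum of powers of bounded degree polynomials. ECCC TR12-081, 2012.

\bibitem[KaS16]{KS16a} N.~Kayal and C.~Saha. Lower bounds for depth-three arithmetic circuits with small bottom fanin. \emph{Computational Complexity} 25, 2016.

\bibitem[KuS16]{KS16b} M.~Kumar and S.~Saraf. Sums of products of polynomials in few variables: lower bounds and polynomial identity testing. \emph{CCC 2016}.

\bibitem[Lan02]{Lang} S.~Lang. \emph{Algebra}, revised third edition. Springer, 2002.

\bibitem[LST21]{LST21} N.~Limaye, S.~Srinivasan and S.~Tavenas. Superpolynomial lower bounds against low-depth algebraic circuits. \emph{FOCS 2021}.

\bibitem[McD89]{McD89} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press, 1989.

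\bibitem[MW20]{MW20} C.~D. Murray and R.~R. Williams. Circuit lower bounds for nondeterministic quasi-polytime from a new easy witness lemma. \emph{SIAM J.~Comput.} 49(5), 2020.

\bibitem[Smo87]{Smo87} R.~Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. \emph{STOC 1987}, 77--82.

\bibitem[SS97]{SS97} V.~Shoup and R.~Smolensky. Lower bounds for polynomial evaluation and interpolation problems. \emph{Computational Complexity} 6:301--311, 1997.

\bibitem[Str74]{Str74} V.~Strassen. Polynomials with rational coefficients which are hard to compute. \emph{SIAM J.~Comput.} 3(2):128--149, 1974.

\bibitem[Val79]{Val79} L.~G. Valiant. Completeness classes in algebra. \emph{STOC 1979}, 249--261.

\bibitem[Wil14]{Wil14} R.~Williams. Nonuniform ACC circuit lower bounds. \emph{J.~ACM} 61(1), 2014.

\bibitem[Yao90]{Yao90} A.~C.-C. Yao. On ACC and threshold circuits. \emph{FOCS 1990}, 619--627.

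\end{thebibliography}

\appendix

\section{From algebraically independent numbers to integers}\label{sec:int}

A \emph{skeleton} is a circuit whose constants have been replaced by distinct indeterminates. We write $\sigma(c)$ for the circuit obtained from a skeleton $\sigma$ by assigning the values $c$ to them. A skeleton of size at most $S$ has at most $S$ such indeterminates, and its degree in them is at most $2^S$. There are $2^{O(S\log(S+n))}$ skeletons of size at most $S$ on $n$ variables.

We use three standard facts about the degree of an irreducible affine variety $W$ over $\C$ (see \cite{Hei83} or \cite[Ch.~8]{BCS97}).
\begin{itemize}
\itemsep 0pt
\item If a polynomial $E$ of degree at most $\Delta$ does not vanish identically on $W$, then the components of $W\cap\{E=0\}$ have dimension $\dim W-1$ and total degree at most $\Delta\deg W$.
\item The closure of a linear projection of $W$ has degree at most $\deg W$.
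\item If $W$ is not the whole space, it lies in a hypersurface of degree at most $\deg W$.
\end{itemize}

\begin{lemma}\label{lem:int}
Let $F:\cube\to\Q[a_1,\dots,a_m]$ take values of degree at most $d$. Let $\mathcal S$ be a set of skeletons of size at most $S$, and let $\delta_\sigma$ be a real number for each $\sigma\in\mathcal S$. Suppose that
\[
\agr(\sigma(c),F_\theta)\le\delta_\sigma
\]
for all $\sigma\in\mathcal S$, all complex $c$ and all algebraically independent $\theta$. Then there is $L=\poly(n,m,S,\log d)$ such that all but a $2^{-n}$ fraction of the points $z\in[2^L]^m$ have the following property: $\agr(\sigma(c),F_z)\le\delta_\sigma$ for all $\sigma\in\mathcal S$ and all $c$ over any field of characteristic zero.
\end{lemma}
\begin{proof}
Finitely many constants generate a field that embeds in $\C$, so it suffices to consider complex $c$. Fix $\sigma$, and put $M=m+S$ and $\Delta=2^S+d$. For $x\in\cube$, let $E_x(a,c)$ be the value of $\sigma(c)$ at $x$ minus $F(x)$. This is a polynomial over $\Q$ of degree at most $\Delta$ in $M$ indeterminates. For $A\subseteq\cube$, let $Z_A\subseteq\C^M$ be the common zero set of the $E_x$ with $x\in A$.

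We first bound the total degree of all components of all the sets $Z_A$. Let $\mathcal W_0=\{\C^M\}$. Let $\mathcal W_{j+1}$ consist of the components of $U\cap\{E_x=0\}$, for all $U\in\mathcal W_j$ and all $x$ such that $E_x$ does not vanish identically on $U$. The members of $\mathcal W_j$ have dimension $M-j$, and their total degree is at most $(2^n\Delta)^j$.

Every component $W$ of every $Z_A$ belongs to some $\mathcal W_j$. To see this, start from $U=\C^M$. As long as $U$ strictly contains $W$, the maximality of $W$ implies that $U\not\subseteq Z_A$. So some $E_x$ with $x\in A$ does not vanish identically on $U$. Replace $U$ by a component of $U\cap\{E_x=0\}$ that contains $W$. The dimension drops at each step, so the process ends at $W$. The total degree of all these components is therefore at most $(2^n\Delta+1)^M$.

Now let $|A|>\delta_\sigma2^n$, and let $W$ be a component of $Z_A$. It is defined over $\overline\Q$. Suppose that its projection to the $a$-coordinates is dense. By Chevalley's theorem the projection then contains a nonempty open set defined over $\overline\Q$. Such a set contains every algebraically independent point, which contradicts the hypothesis. So the projection lies in a hypersurface of degree at most $\deg W$.

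Multiply the equations of these hypersurfaces over all $W$ and all $\sigma$. The product is a nonzero polynomial of degree at most $|\mathcal S|\,(2^n\Delta+1)^M$, and it vanishes at every $z$ that lacks the required property. The Schwartz--Zippel lemma completes the proof.
\end{proof}

To apply the lemma, note that each class of circuits in our theorems is defined by a condition on the skeleton. Each bound on the agreement is trivial for large circuits, so only skeletons up to a certain size matter.
\begin{itemize}
\item In Theorem~\ref{thm:powers} the bound is trivial above size $e^{k/72}$. Hence $L=2^{O(n^{1/3})}$ suffices.
\item In Theorems \ref{thm:d4} and \ref{thm:d3}(b) the bounds are trivial above size $2^n$.
\item In Theorem~\ref{thm:d3}(a) we may assume that $s\le2^n$. After merging constant factors and collecting the terms of each affine form, the size is $2^{O(n)}$.
\item For Theorem~\ref{thm:perm}(a), apply the lemma on the cube $\{0,1\}^{N\times N}$ to $F(x)=\Perm(a\circ x)$ or $\Det(a\circ x)$. Take the $\SW$ skeletons whose size is below the lower bound, and $\delta_\sigma=1-2^{-N^2}$. For nonzero weights $z_{ij}$, rescaling the coefficients of the bottom monomials turns circuits over $\prod_{i,j}\{0,z_{ij}\}$ into circuits of the same size over this cube, and conversely.
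\end{itemize}
This completes the proofs of Theorems \ref{thm:powers}, \ref{thm:d4}, \ref{thm:d3} and \ref{thm:perm} in the forms stated.

\end{document}
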